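\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pn}{\mathrm{P}_{\!n}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
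\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Hyperderivatives of periods of Anderson modules]{A short proof of the Maurischat--Namoijam theorem on hyperderivatives of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Algebraic relations among the hyperderivatives of periods of an Anderson $t$-module are governed by the motivic Galois groups of its prolongations. Maurischat and Namoijam determined these groups when a $\fp$-adic Galois representation of the $t$-module has open image. We give a shorter proof of their theorem, and of the resulting formula for transcendence degrees, under the same hypotheses. A computation of tangent vectors replaces their analysis of congruence subgroups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

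\subsection{Motivation}
Let $E$ be a uniformizable abelian $t$-module over a separable algebraic extension of $K=\Fq(\theta)$. Its periods and quasi-periods are separable over $K_\infty=\Fq\ls{1/\theta}$, so they have hyperderivatives with respect to $\theta$. Every algebraic relation among these numbers can be hyperdifferentiated, and one would like to know whether the hyperderivatives satisfy any further relations.

Maurischat \cite{Ma2} answered this for the Carlitz module. Namoijam \cite{Na} treated Drinfeld modules, building on work of Chang and Papanikolas \cite{CP}. Recently, Maurischat and Namoijam \cite{MN} obtained a result in arbitrary dimension, assuming that a Galois representation has open image. It has since been applied to tensor powers of rank one Drinfeld modules in \cite{GHT}. The purpose of this note is to simplify its proof.

\subsection{Galois groups and transcendence degrees}
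Put $\bA=\Fq[t]$ and $\bK=\Fq(t)$. We write $\Gamma_\mot$ for the motivic Galois group of a $t$-motive $\mot$, and $\Gamma_\mot^\circ$ for its identity component. The $n$-th prolongations of $\mot$ and of an algebraic group $G$ are denoted by $\rho_n\mot$ and $\Pn(G)$. The main theorem of \cite{MN} and its transcendence form read as follows.

\begin{maintheorem}[see Theorem \ref{T:group}]\label{main:group}
Let $E$ be a uniformizable abelian $t$-module over a field $L$ with $K\subseteq L\subseteq\CI$, and let $\mot$ be its $t$-motive. Let $\varrho_\fp$ be the Galois representation of $E$ at a non-zero prime $\fp$ of $\bA$, and suppose that
\begin{equation}\label{E:open}
\image(\varrho_\fp)\cap\Gamma_\mot^\circ(\bK_\fp)\ \text{ is open in }\ \Gamma_\mot^\circ(\bK_\fp).
\end{equation}
Then $\Gamma_{\rho_n\mot}=\Pn(\Gamma_\mot)$ for all $n\geq0$, and this group has dimension $(n+1)\dim\Gamma_\mot$.
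\end{maintheorem}

\begin{maintheorem}[see Theorem \ref{T:periods}]\label{main:periods}
Suppose in addition that $L/K$ is separable algebraic. Let $\cG_n$ be obtained from $L$ by adjoining the hyperderivatives of orders $0,\dots,n$ of the quasi-periods and of the tractable coordinates of the periods of $E$. Then
\[ \trdeg(\cG_n:L)=(n+1)\cdot\trdeg(\cG_0:L). \]
\end{maintheorem}

\subsection{The method}
We keep the strategy of \cite{MN}, which goes back to \cite{CP,Na}: the group $\Gamma_{\rho_n\mot}$ is bounded from above by $\Pn(\Gamma_\mot)$, and from below by the Taylor expansions of the matrices $\varrho_\fp(\gamma)$. The difficulty is to show that the bounds meet. In \cite[\S3]{MN} this takes a lifting lemma for integral models, a description of the graded pieces of the congruence filtration, a density criterion in terms of these pieces, and an induction on $n$.

We use two identities instead. Let $\D\colon f(t)\mapsto f(t+T)\bmod T^{n+1}$ be the Taylor map, and let $Q>n$ be a power of $q$. Then
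\[ \D(1+sX)=1+s\,\D(X)\ \text{ if $s$ is a $Q$-th power},\qquad T\,\D(X)=\D(tX)-t\,\D(X). \]
Letting $s\to0$ in the first identity shows that $\D$ sends tangent vectors of $\Gamma_\mot$ to tangent vectors of $\Gamma_{\rho_n\mot}$. By the second, the span of these vectors is stable under multiplication by $T$, which produces the factor $n+1$.

The vanishing of hyperderivatives of $Q$-th powers is also used in \cite{MN}, there for powers of a uniformizer. Related density statements are known in characteristic zero, see \cite[\S7]{LT} and the generalizations of an example of Borel and Tits surveyed in \cite{Ra}.

No result of \cite{MN} is assumed. Besides the implicit function theorem and basic facts on algebraic groups \cite{Mi} and higher derivations, we rely only on the background in Section \ref{S:modules}, on which \cite{MN} relies as well. We do not revisit the application to several Drinfeld modules in \cite[\S6]{MN}.

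\subsection{Outline of the paper}
Section \ref{S:groups} recalls prolongations of groups, and Section \ref{S:tangent} contains the tangent vector argument. Section \ref{S:modules} states the known results on $t$-modules that we need. Theorems \ref{main:group} and \ref{main:periods} are proved in Section \ref{S:proofs}.

\section{Prolongations of group schemes}\label{S:groups}

Throughout, rings have characteristic $p$, and $q$ is a power of $p$. We fix $n\geq0$ and a power $Q=q^m>n$ with $m\geq1$.

\subsection{Taylor maps}
For a commutative ring $B$, put $B_n=B[T]/(T^{n+1})$. We regard $\Mat_r(B_n)$ as a $B$-subalgebra of $\Mat_{r(n+1)}(B)$ by identifying $\sum_jX_jT^j$ with the block upper triangular matrix having $X_j$ along its $j$-th superdiagonal.

A \emph{higher derivation} on $B$ is a family of maps $\partial^{(j)}\colon B\to B$ such that $\partial^{(0)}$ is the identity and $b\mapsto\sum_{j\geq0}\partial^{(j)}(b)T^j$ is a ring homomorphism. Its truncation
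\[ \D\colon B\to B_n,\qquad b\mapsto\sum_{j=0}^n\partial^{(j)}(b)T^j, \]
is the \emph{Taylor map}. We apply it to matrices entrywise, and then it is the map $\mathrm{p}_{[n]}$ of \cite{MN}. Since $T^Q=0$ in $B_n$, we have
\begin{equation}\label{E:frob}
\D(b^Q)=\D(b)^Q=b^Q\qquad(b\in B).
\end{equation}

\subsection{The prolongation and its large subgroups}
Let $k$ be a field with a higher derivation, and let $G\subseteq\GL_{r,k}$ be a closed subgroup scheme. Its \emph{$n$-th prolongation} in the sense of Rosen, as used in \cite[\S2]{MN}, is given on $k$-algebras $B$ by
\[ \Pn(G)(B)=G(\tilde B_n), \]
where $\tilde B_n$ is $B_n$ with the $k$-algebra structure $k\xrightarrow{\D}k_n\to B_n$. It is a closed subgroup scheme of $\GL_{r(n+1),k}$: to get its equations, apply $\D$ to the coefficients of the equations of $G$, substitute $\sum_jX_jT^j$, and expand in $T$. Setting $T=0$ gives a homomorphism $\pi\colon\Pn(G)\to G$.

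If the higher derivation extends to $B$, then $\D\colon B\to\tilde B_n$ is a $k$-algebra homomorphism, and so
\begin{equation}\label{E:points}
\D(G(B))\subseteq\Pn(G)(B).
\end{equation}

\begin{Lemma}\label{L:large}
Let $G$ be smooth of dimension $d$. Let $H\subseteq\Pn(G)$ be a closed subgroup scheme such that $\dim H\geq(n+1)d$ and $\pi(H)$ meets every connected component of $G$. Then $H=\Pn(G)$ and $\dim H=(n+1)d$.
\end{Lemma}

\begin{proof}
Let $N=\ker\pi$, and let $I\subseteq k[G]$ be the ideal of the identity. A point of $N(B)$ is a $k$-algebra homomorphism $k[G]\to\tilde B_n$ sending $I$ into $TB_n$. It factors through $k[G]/I^{n+1}$, which by smoothness is $k[x_1,\dots,x_d]/(x_1,\dots,x_d)^{n+1}$. So it amounts to a choice of $d$ elements of $TB_n$. Thus $N$ is, as a scheme, an affine space of dimension $nd$.

Now $\dim H=\dim(H\cap N)+\dim\pi(H)\leq nd+d$, and by assumption equality holds. As $N$ and $G^\circ$ are integral, this forces $N\subseteq H$ and $G^\circ\subseteq\pi(H)$. Hence $\pi(H)=G$, and $H=\pi^{-1}(\pi(H))=\Pn(G)$.
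\end{proof}

\section{Tangent vectors of prolongated subgroups}\label{S:tangent}

In this section, $\cK$ is a complete discretely valued field with a higher derivation such that $\partial^{(1)}\neq0$ and $\D$ is continuous. By \eqref{E:frob}, $\D$ is linear over the complete subfield $\cK^Q$ of $Q$-th powers. Continuity is therefore automatic if the $\partial^{(j)}$ preserve the valuation ring. It is also automatic if the residue field is finite, since then $[\cK:\cK^Q]<\infty$.

Let $G\subseteq\GL_{r,\cK}$ be a smooth closed subgroup of dimension $d$.

\begin{Proposition}\label{P:tangent}
Let $U$ be a neighbourhood of $1$ in $G(\cK)$, and let $H\subseteq\GL_{r(n+1),\cK}$ be a closed subgroup scheme with $\D(U)\subseteq H(\cK)$. Then $\dim_\cK\Lie(H)\geq(n+1)d$.
\end{Proposition}

\begin{proof}
Let $X\in\Lie(G)\subseteq\Mat_r(\cK)$. Since $G$ is smooth, the implicit function theorem over $\cK$ (see \cite[Part II, Ch.~II--III]{Se}) provides an analytic curve in $G(\cK)$ through $1$ with tangent vector $X$. Thus, for small $s\in\cK$, there are points
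\[ g(s)=1+sX(s)\in U\qquad\text{with}\qquad\lim_{s\to0}X(s)=X. \]
Let $s$ tend to $0$ through non-zero $Q$-th powers. By \eqref{E:frob}, $\D(g(s))=1+s\,\D(X(s))$. So every polynomial $f$ in the ideal of $H$ satisfies
\[ 0=\frac{f\bigl(1+s\,\D(X(s))\bigr)-f(1)}{s}\ \longrightarrow\ (df)_1\bigl(\D(X)\bigr). \]
Hence $\Lie(H)$ contains $\D(X)$, and therefore the $\cK$-span $V$ of $\D(\Lie(G))$.

Choose $a\in\cK$ with $c=\partial^{(1)}(a)\neq0$, and put $\eta=\D(a)-a=cT+\cdots\in\cK_n$. The identity
\[ \eta\,\D(X)=\D(aX)-a\,\D(X) \]
shows that $\eta V\subseteq V$. If $X_1,\dots,X_d$ is a basis of $\Lie(G)$, then $V$ contains the $(n+1)d$ matrices $\eta^j\D(X_i)$ with $0\leq j\leq n$. They are linearly independent, because their terms of lowest order in $T$ are $c^jX_iT^j$.
\end{proof}

The proposition is all that we need later. It also gives the density theorem of \cite[\S3]{MN}.

\begin{Corollary}\label{C:dense}
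If $\Delta$ is an open subgroup of $G(\cK)$ meeting every connected component of $G$, then $\D(\Delta)$ is Zariski dense in $\Pn(G)$.
\end{Corollary}

\begin{proof}
The Zariski closure $H$ of $\D(\Delta)$ is smooth, being the closure of a group of rational points. So $\dim H\geq(n+1)d$ by Proposition \ref{P:tangent}, and Lemma \ref{L:large} applies.
\end{proof}

\begin{Remark}
The condition $\partial^{(1)}\neq0$ and the condition on components are not stated in the density theorem of \cite{MN}, but its proof uses them. Neither can be dropped. If $\partial^{(1)}=0$, the coefficient of $T$ vanishes on $\D(\cK^\times)\subseteq\mathrm{P}_{\!1}(\mathbb{G}_m)(\cK)$. If $G$ is a non-trivial finite constant group, then $\Delta=\{1\}$ is open but $\D(\Delta)$ is not dense. This has no effect on Theorems \ref{main:group} and \ref{main:periods}.
\end{Remark}

\section{Anderson \texorpdfstring{$t$}{t}-modules and their Galois groups}\label{S:modules}

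\subsection{Basic notation}
Let $\CI$ be the completion of an algebraic closure of $K_\infty$, and let $\LL$ be the fraction field of the Tate algebra $\CI\langle t\rangle$. The twist $f\mapsto f^{(i)}$ raises the coefficients of a series in $t$ to the power $q^i$. From now on, $\D$ is the Taylor map $f(t)\mapsto f(t+T)$ of the hyperderivatives with respect to $t$. It commutes with twisting.

Let $E$ be a uniformizable abelian $t$-module of rank $r$ over $L$, where $K\subseteq L\subseteq\CI$. Let $\Theta\in\Mat_r(L[t])$ be the matrix of $\tau$ on an $L[t]$-basis $m_1,\dots,m_r$ of its $t$-motive $\mot$. By \cite{An}, $\det\Theta$ is a non-zero constant times a power of $t-\theta$, and there is a \emph{rigid analytic trivialization}, that is, a matrix $\Upsilon\in\GL_r(\CI\langle t\rangle)$ with
\begin{equation}\label{E:rat}
\Upsilon=\Upsilon^{(1)}\Theta.
\end{equation}
The prolongation $\rho_n\mot$ of \cite{Ma1} is the $t$-motive on which $\tau$ acts by $\D(\Theta)$. It again belongs to an abelian $t$-module. Applying $\D$ to \eqref{E:rat} shows that $\D(\Upsilon)$ is a rigid analytic trivialization of $\rho_n\mot$, so the results below hold for $\rho_n\mot$ too.

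\subsection{Galois representations}
For a non-zero prime $\fp$ of $\bA$, put
\[ \Omega_\fp=\bK\otimes_\bA\varprojlim_i L^\sep[t]/(\fp^i)=\prod_\zeta L^\sep\ls{t-\zeta}, \]
where $\zeta$ runs over the roots of $\fp$. This ring contains $L(t)$ and the completion $\bK_\fp$. The group $\Gal(L^\sep/L)$ acts on it and fixes $L(t)$. The action commutes with $\D$, since it does so on the dense subring $L^\sep(t)$. Expansion at the points $\zeta$ embeds $\LL$ into $\prod_\zeta\CI\ls{t-\zeta}$, compatibly with $\D$.

\begin{Theorem}[{Maurischat \cite[Theorem E]{Ma3}}]\label{T:rep}
Under this embedding, $\Upsilon\in\GL_r(\Omega_\fp)$. In a suitable basis of the $\fp$-adic Tate module of $E$,
\[ \varrho_\fp(\gamma)=\Upsilon\cdot\gamma(\Upsilon)^{-1}\in\GL_r(\bA_\fp)\qquad\text{for all }\gamma\in\Gal(L^\sep/L). \]
\end{Theorem}

As in \cite{MN}, we always use this basis. The case $\fp=(t)$ shows that the entries of $\Upsilon$ have coefficients in $L^\sep$.

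\subsection{Motivic Galois groups}
As in \cite{MN}, we identify the motivic Galois group $\Gamma_\mot$ with the difference Galois group of \eqref{E:rat} over $L(t)$, cf.\ \cite[Theorem 4.5.10]{Pa}. By its construction in \cite[\S4.2]{Pa}, applied to the fundamental matrix $\Upsilon^{-1}$, this is the smallest closed $\bK$-subscheme of $\GL_{r,\bK}$ containing the point
\begin{equation}\label{E:Z}
Z=(\Upsilon\otimes1)(1\otimes\Upsilon)^{-1}\in\GL_r(\LL\otimes_{L(t)}\LL).
\end{equation}
Here $\Upsilon\otimes1$ and $1\otimes\Upsilon$ have entries $\Upsilon_{ij}\otimes1$ and $1\otimes\Upsilon_{ij}$.

\begin{Theorem}[{Papanikolas \cite[Theorems 4.2.11 and 4.3.1]{Pa}}]\label{T:smooth}
The scheme $\Gamma_\mot$ is a smooth subgroup of $\GL_{r,\bK}$ of dimension $\trdeg(L(t)(\Upsilon):L(t))$.
\end{Theorem}

The setting of \cite[\S4]{Pa} requires $L$ to be perfect. This is no restriction: the perfect closure of $L$ is linearly disjoint from $L^\sep\ls{t}$ over $L$, so passing to it does not change the relations satisfied by $Z$.

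\subsection{Periods and quasi-periods}\label{SS:periods}
Suppose here that $L/K$ is algebraic, and put $\Psi=\Upsilon^{(1)}$. Its transpose solves $(\Psi^{\mathrm{tr}})^{(-1)}=\Theta^{\mathrm{tr}}\Psi^{\mathrm{tr}}$, which is the form of equation used in \cite{ABP,Pa}.

\begin{Theorem}\label{T:values}
The following statements hold.
\begin{enumerate}
\item[(a)] {\upshape\cite[Proposition 3.1.3]{ABP}} The entries of $\Psi$ are entire, and their coefficients generate a finite extension of $K_\infty$.
\item[(b)] {\upshape\cite[Theorem 1.1.7]{Pa}} We have $\trdeg(L(\Psi(\theta)):L)=\dim\Gamma_\mot$.
\item[(c)] {\upshape\cite[\S4.3]{NP}} Let $F_i$ be the quasi-periodic function of the biderivation $t\mapsto\tau m_i$. For a suitable $\bA$-basis $\lambda_1,\dots,\lambda_r$ of the period lattice, $\Psi(\theta)$ is the inverse of the matrix $(F_i(\lambda_j))$.
\end{enumerate}
\end{Theorem}

Quasi-periods are always taken for biderivations defined over $L$. The biderivations in (c) form an $L$-basis of the de Rham module, and the tractable coordinates of periods are quasi-periods of inner biderivations \cite[\S4.1]{NP}. So the entries of $\Psi(\theta)^{-1}$ have the same $L$-span as the quasi-periods together with the tractable coordinates.

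\section{Galois groups of prolongations and hyperderivatives of periods}\label{S:proofs}

We keep the notation of Section \ref{S:modules}, and write $\Gamma=\Gamma_\mot$ and $\Gamma_n=\Gamma_{\rho_n\mot}$.

\subsection{The Galois group of a prolongation}
Both bounds for $\Gamma_n$ can be read off from the point $Z$. They appear in \cite[\S5]{MN}, and the argument for the upper bound is the one given there.

\begin{Lemma}\label{L:bounds}
Let $\fp$ be a non-zero prime of $\bA$.
\begin{enumerate}
\item[(a)] We have $\Gamma_n\subseteq\Pn(\Gamma)$ and $\pi(\Gamma_n)=\Gamma$.
\item[(b)] We have $\D(\varrho_\fp(\gamma))\in\Gamma_n(\bK_\fp)$ for all $\gamma\in\Gal(L^\sep/L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $L(t)$-algebra $S=\LL\cap\Omega_\fp$ is stable under hyperderivatives, and $\Upsilon\in\GL_r(S)$ by Theorem \ref{T:rep}. So $Z$ has entries in the subring $R=S\otimes_{L(t)}S$ of $\LL\otimes_{L(t)}\LL$. The Leibniz rule extends the hyperderivatives to $R$, and
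\[ \D(Z)=(\D(\Upsilon)\otimes1)(1\otimes\D(\Upsilon))^{-1}. \]
This is the point \eqref{E:Z} for $\rho_n\mot$. Hence $\Gamma_n$ is the smallest closed $\bK$-subscheme containing $\D(Z)$.

(a) By \eqref{E:points}, $\Pn(\Gamma)$ contains $\D(Z)$, and so it contains $\Gamma_n$. The closed subgroup $\pi(\Gamma_n)$ of $\Gamma$ contains $\pi(\D(Z))=Z$, and so it equals $\Gamma$.

(b) The $\bK$-algebra homomorphism $R\to\Omega_\fp$, $a\otimes b\mapsto a\,\gamma(b)$, commutes with $\D$. It sends $Z$ to $\varrho_\fp(\gamma)$ by Theorem \ref{T:rep}, and hence $\D(Z)$ to $\D(\varrho_\fp(\gamma))$. The latter matrix thus satisfies the equations of $\Gamma_n$, and its entries lie in $\bK_\fp$.
\end{proof}

\begin{Theorem}\label{T:group}
If \eqref{E:open} holds for some $\fp$, then $\Gamma_n=\Pn(\Gamma)$ and $\dim\Gamma_n=(n+1)\dim\Gamma$.
\end{Theorem}

\begin{proof}
The groups $\Gamma$ and $\Gamma_n$ are smooth by Theorem \ref{T:smooth}. The local field $\bK_\fp$ satisfies the assumptions of Section \ref{S:tangent}, as $\partial^{(1)}(t)=1$. By \eqref{E:open}, the set $U=\image(\varrho_\fp)\cap\Gamma^\circ(\bK_\fp)$ is a neighbourhood of $1$ in $\Gamma(\bK_\fp)$, and $\D(U)\subseteq\Gamma_n(\bK_\fp)$ by Lemma \ref{L:bounds}(b). Proposition \ref{P:tangent}, applied over $\bK_\fp$, gives
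\[ \dim\Gamma_n=\dim\Lie(\Gamma_n)\geq(n+1)\dim\Gamma. \]
The theorem now follows from Lemmas \ref{L:bounds}(a) and \ref{L:large}.
\end{proof}

\begin{Remark}
Motivic Galois groups are often formed over the algebraic closure $\overline L$, and the theorem also holds with that convention. The resulting groups are closed subgroups of $\Gamma$ and $\Gamma_n$, and by Theorem \ref{T:smooth} they have the same dimensions and the same identity components. So neither \eqref{E:open} nor the dimension formula changes, and Lemmas \ref{L:bounds}(a) and \ref{L:large}, applied to $E$ over $\overline L$, give the equality of groups.
\end{Remark}

\subsection{Transcendence degrees}
Now let $L/K$ be separable algebraic. The hyperderivatives with respect to $\theta$ extend uniquely to separable algebraic extensions of $K$ and of $K_\infty$. Let $\D_\theta$ be their Taylor map on $K_\infty^\sep$, so that $\D_\theta(\theta)=\theta+T$ and $\D_\theta(L)\subseteq L_n$.

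The connection between hyperderivatives in $\theta$ and in $t$ is due to Namoijam and Papanikolas \cite[\S5]{NP}. The case we need follows quickly from \eqref{E:frob}, so we include a proof.

\begin{Lemma}\label{L:chain}
The entries of $\Psi(\theta)$ lie in $K_\infty^\sep$, and there is $C\in\GL_r(L_n)$ with
\[ \D_\theta(\Psi(\theta))=\Psi(\theta+T)\cdot C. \]
\end{Lemma}

\begin{proof}
By Theorems \ref{T:values}(a) and \ref{T:rep}, the coefficients of $\Psi$ lie in a finite separable extension $K'$ of $K_\infty$. As $K'$ is a local field, it contains the entries of $\Psi(\theta)$, and $\D_\theta$ is continuous on it (see Section \ref{S:tangent}).

Recall that $Q=q^m$. Iterating \eqref{E:rat} gives $\Psi=\Psi^{(m)}W$ with $W=\Theta^{(m)}\cdots\Theta^{(1)}\in\Mat_r(L[t])$. The zeros of $\det W$ are among $\theta^q,\dots,\theta^{q^m}$, so $W(\theta)$ is invertible. The entries of $\Psi^{(m)}$ are entire series whose coefficients are $Q$-th powers in $K'$. By \eqref{E:frob} and continuity, $\D_\theta(\Psi^{(m)}(\theta))=\Psi^{(m)}(\theta+T)$. Therefore
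\[ \D_\theta(\Psi(\theta))=\Psi^{(m)}(\theta+T)\,\D_\theta(W(\theta))=\Psi(\theta+T)\cdot W(\theta+T)^{-1}\,\D_\theta(W(\theta)), \]
and the last two factors lie in $\GL_r(L_n)$.
\end{proof}

\begin{Theorem}\label{T:periods}
If $L/K$ is separable algebraic and \eqref{E:open} holds for some $\fp$, then
\[ \trdeg(\cG_n:L)=(n+1)\dim\Gamma=(n+1)\cdot\trdeg(\cG_0:L). \]
\end{Theorem}

\begin{proof}
By Subsection \ref{SS:periods} and the Leibniz rule, $\cG_n$ is generated over $L$ by the entries of the block matrix $\D_\theta(\Psi(\theta)^{-1})$, or equally by those of its inverse $\D_\theta(\Psi(\theta))$. By Lemma \ref{L:chain}, it is also generated by the entries of
\[ \Psi(\theta+T)=\D(\Upsilon)^{(1)}\big|_{t=\theta}. \]
Theorem \ref{T:values}(b), applied to $\rho_n\mot$ and to $\mot$, gives $\trdeg(\cG_n:L)=\dim\Gamma_n$ and $\trdeg(\cG_0:L)=\dim\Gamma$. Now use Theorem \ref{T:group}.
\end{proof}

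\end{document}
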